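\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Spectra of Nonnegative Symmetric $5\times5$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma=(\lambda_1,\dots,\lambda_5)$ be a decreasing list of real numbers with sum $t$. Loewy and Spector determined when $\sigma$ is the spectrum of a nonnegative symmetric matrix, assuming $t\ge\frac12\lambda_1$. We remove this assumption, and so solve the symmetric nonnegative inverse eigenvalue problem for $n=5$. In the range that was open, $0<t<\lambda_3$, a list with the Perron property is such a spectrum if and only if one of three conditions holds. Two are polynomial inequalities, known to be sufficient by work of Spector. The third is new and cannot be omitted. It states that $\sigma$ arises, by increasing the Perron eigenvalue, from a point of a hypersurface for which we give a rational parametrization. The main step is to show that every extremal matrix in this range is orthogonally similar to a weighted $5$-cycle with at most two loops.
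\end{abstract}

\section{Introduction}

Call a list of $n$ real numbers \emph{realizable} if it is the spectrum of a nonnegative symmetric $n\times n$ matrix. The symmetric nonnegative inverse eigenvalue problem (SNIEP) asks which lists are realizable. For $n\le4$ the answer follows from results of Fiedler~\cite{F} and of Loewy and London~\cite{LL}. We treat the first open case, $n=5$.

Let $\sigma=(\lambda_1,\dots,\lambda_5)$, where $\lambda_1\ge\dots\ge\lambda_5$, and let $t=\sum_i\lambda_i$. The case $\lambda_3\le t$ is settled by the work of McDonald and Neumann~\cite{MN} and Loewy and McDonald~\cite{LM}, and the case $t=0$ by Spector~\cite{S1}. Loewy and Spector~\cite{LS} proved that a realizable list with $t\ge\frac12\lambda_1$ has $\lambda_3\le t$. This leaves the range $0<t<\min\{\lambda_3,\frac12\lambda_1\}$.

Parts of that range have been decided. Spector~\cite{S2} constructed two families of realizing matrices. Johnson, Mariju\'an and Pisonero~\cite{JMP1,JMP2} excluded many lists with repeated eigenvalues, and Loewy~\cite{Lo} obtained an inequality for $\sum_i\lambda_i^3$. Most recently, Jin, Ke and Sui~\cite{JKS} showed that realizable lists in the range satisfy $4\lambda_1>9\lambda_3-t$.

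We give necessary and sufficient conditions with no restriction on the trace (Theorem~\ref{th:main}). Spector's two families turn out to be almost enough: one further family of matrices, with four parameters, completes the description. The condition that comes from this family is parametric. It amounts to two algebraic equations in two unknowns, and we do not eliminate these unknowns. In special cases the answer is much simpler. For example, a list $(1,\mu,\mu,-\nu,-\nu)$ with $0\le t<\mu$ is realizable if and only if $4\mu\nu\le1$, which settles the lists left open in~\cite{JMP1}. We also obtain a short proof of the theorem of Loewy and Spector and show that its constant $\frac12$ is best possible.

As in \cite{LM,LS,JKS}, the starting point is Laffey's commuting matrix~\cite{La}. In \cite{LM,LS} it is used to reduce the problem to two zero patterns, $H$ and $C$, and in \cite{JKS} its graph is shown to be a $5$-cycle for certain matrices with positive diagonal. We reprove the reduction in the form that we need. The new steps are the exclusion of pattern $H$, a second order version of Laffey's condition that removes adjacent loops from pattern $C$, and the solution of the equations that remain. No machine computation is needed.

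Section~\ref{sec:pre} contains preliminary lemmas. In Section~\ref{sec:main} we state the main results, derive the solution of SNIEP from the classification of extremal matrices, and reduce that classification to the two patterns. These are treated in Sections~\ref{sec:H} and~\ref{sec:C}. One characteristic polynomial is computed in the Appendix.

\section{Preliminaries}\label{sec:pre}

Matrices are real and symmetric unless they are called skew-symmetric or orthogonal. Eigenvalues are listed in decreasing order, $t$ is their sum and $e_k$ is their $k$th elementary symmetric function. We write $A[V]$ for a principal submatrix, $\rho(A)$ for the spectral radius, $\langle X,Z\rangle=\tr(XZ)$ and $[K,X]=KX-XK$. In the \emph{graph} of $A$, distinct indices $i,j$ are adjacent if $a_{ij}\ne0$.

The following result is known; see \cite{MN,LM} and \cite[Section~3]{LS}. We quote it only to make the solution complete.

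\begin{theorem}\label{th:known}
A decreasing list $(\lambda_1,\dots,\lambda_5)$ with $\lambda_3\le t$ is realizable if and only if $\lambda_1\ge|\lambda_5|$, $t\ge0$ and $\lambda_1+\lambda_3+\lambda_4\ge0$.
\end{theorem}

\begin{lemma}\label{lem:small}
A nonnegative matrix of order $k\in\{3,4\}$ has at most $k-2$ eigenvalues greater than its trace.
\end{lemma}

\begin{proof}
By the Perron--Frobenius Theorem, the largest and smallest eigenvalues have a nonnegative sum. Hence the sum of the other $k-2$ is at most the trace. As the trace is nonnegative, they cannot all exceed it.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $A$ be a nonnegative $5\times5$ matrix with $t<\lambda_3$.
\begin{enumerate}
\item Every vertex has at least two neighbours. In particular, $A$ is irreducible.
\item If $i,j,k$ are distinct and $a_{ik}=a_{jk}=0$, then $\rho(A[i,j])\ge\lambda_3$, and so $a_{ij}^2\ge(\lambda_3-a_{ii})(\lambda_3-a_{jj})$.
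\end{enumerate}
\end{lemma}

\begin{proof}
If $i$ has at most one neighbour, then $A$ has a $4\times4$ principal submatrix $(a_{ii})\oplus B$. By Lemma~\ref{lem:small} it has at most one eigenvalue greater than $t$, contrary to interlacing. For the second part, interlacing gives $\rho(A[i,j,k])\ge\lambda_3$, while all diagonal entries are less than $\lambda_3$.
\end{proof}

Call a nonnegative matrix $A$ \emph{extremal} if it is not orthogonally similar to a matrix with positive entries. Let $\mathcal Y(A)$ be the set of nonzero nonnegative matrices $Y$ such that $AY=YA$ and $a_{ij}y_{ij}=0$ for all $i,j$. The case $K=0$ of the next lemma is Laffey's theorem~\cite{La}. A first order theorem of the alternative of the same kind is used by \v Smigoc~\cite{Sm}.

\begin{lemma}\label{lem:second}
Let $A$ be extremal, and let $K$ be a skew-symmetric matrix such that $[K,A]$ vanishes wherever $A$ does. Then there is $Y\in\mathcal Y(A)$ with $\langle[K,Y],[K,A]\rangle\ge0$.
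\end{lemma}

\begin{proof}
Let $Z$ be the set of zero positions of $A$ and let $B=\frac12[K,[K,A]]$. For skew-symmetric $L$ and $X=sK+s^2L$ we have
\[ e^XAe^{-X}=A+s[K,A]+s^2(B+[L,A])+O(s^3). \]
If $B+[L,A]$ were positive on $Z$, this matrix would be positive for small $s>0$. So the affine space $\{B+[L,A]\}$ misses the open convex cone of matrices that are positive on $Z$. Hence there is $Y\ne0$ such that $\langle Y,\cdot\rangle$ is nonnegative on the cone and nonpositive on the affine space. The first property says that $Y$ is nonnegative and vanishes outside $Z$. The second gives $\langle Y,[L,A]\rangle=0$ for all $L$, that is $AY=YA$, and also $0\ge2\langle Y,B\rangle=-\langle[K,Y],[K,A]\rangle$.
\end{proof}

Finally, consider the matrix
\[
S=\begin{pmatrix}
d&\sqrt{u/2}&0&0&\sqrt{u/2}\\
\sqrt{u/2}&g&b&0&h\\
0&b&0&c&0\\
0&0&c&0&b\\
\sqrt{u/2}&h&0&b&g
\end{pmatrix}.
\]
It commutes with the permutation that fixes the first index and reverses the other four. Its restrictions to the even and the odd vectors are
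\[
S_+=\begin{pmatrix}d&\sqrt u&0\\ \sqrt u&g+h&b\\0&b&c\end{pmatrix},\qquad
S_-=\begin{pmatrix}g-h&b\\b&-c\end{pmatrix},
\]
and $\tr S_+^2-\tr S_-^2=d^2+2u+4gh$.

\section{Main Theorem}\label{sec:main}

For $\alpha\ge\beta\ge0$ and $x_0,\dots,x_4>0$ let
\[
P=\begin{pmatrix}
0&\sqrt{x_0}&0&0&\sqrt{x_4}\\
\sqrt{x_0}&\alpha&\sqrt{x_1}&0&0\\
0&\sqrt{x_1}&0&\sqrt{x_2}&0\\
0&0&\sqrt{x_2}&0&\sqrt{x_3}\\
\sqrt{x_4}&0&0&\sqrt{x_3}&\beta
\end{pmatrix},
\]
with rows and columns indexed by $0,\dots,4$. Summing principal minors gives
\begin{equation}\label{eq:coef}
\begin{gathered}
e_1=\alpha+\beta,\qquad e_2=\alpha\beta-\textstyle\sum_ix_i,\\
e_3=-\alpha(x_2+x_3+x_4)-\beta(x_0+x_1+x_2),\\
e_4=(x_0+x_1)(x_3+x_4)+x_2(x_0+x_4-\alpha\beta)-x_0x_4,\\
e_5=x_2(\alpha x_4+\beta x_0)+2\sqrt{x_0x_1x_2x_3x_4}.
\end{gathered}
\end{equation}
For $0\le\omega<\beta<\alpha<\gamma$ put $\tau=\alpha+\beta$ and
\begin{gather*}
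N=(\gamma-\alpha)(\gamma-\beta),\qquad E=\frac{\alpha\beta N}{(\alpha-\omega)(\beta-\omega)},\\
R=E+N,\qquad G=\frac{\alpha\beta R}{(2\alpha-\omega)(2\beta-\omega)}.
\end{gather*}
Let $T(\alpha,\beta,\gamma,\omega)$ be the matrix $P$ with
\begin{equation}\label{eq:T}
\begin{gathered}
x_0=\frac{\alpha R}{2\alpha-\omega},\qquad x_2=E,\qquad x_4=\frac{\beta R}{2\beta-\omega},\\
x_1=R-x_0+\beta(\gamma-\alpha),\qquad x_3=R-x_4+\alpha(\gamma-\beta).
\end{gathered}
\end{equation}
These five numbers are positive. By the Appendix, the spectrum of $T$ is determined by
\begin{equation}\label{eq:f}
\begin{gathered}
e_1=\tau,\qquad e_2=\alpha\beta+\gamma\tau-2\gamma^2-3E,\qquad e_3=2\alpha\beta\gamma-\tau(\gamma^2+2E),\\
e_4=2E^2+\gamma(3\gamma-2\tau)E+(\gamma^2-2G)N,\qquad e_5=2G\bigl(\gamma R+(\tau-2\omega)E\bigr).
\end{gathered}
\end{equation}
For a decreasing list $\sigma$ we also define
\[
r(\sigma)=e_3+t(\lambda_2^2+\lambda_5^2),\qquad
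q(\sigma)=e_3+\frac t2\Bigl(\frac{t^2}4-e_2+\Bigl(\frac t2-\lambda_3-\lambda_5\Bigr)^2\Bigr).
\]
In the notation of~\cite{S2}, these are $r(\sigma)$ and $Q_\sigma(t/2)$.

\begin{theorem}\label{th:ext}
An extremal $5\times5$ matrix with $0<t<\lambda_3$ is orthogonally similar to a matrix $P$ of one of the following types:
\begin{enumerate}
\item[(i)] $\beta=0$, $x_0=x_1$ and $x_2=x_4$;
\item[(ii)] $\alpha=\beta$, $x_0=x_4$ and $x_1=x_3$;
\item[(iii)] $P=T(\alpha,\beta,\gamma,\omega)$ with $0\le\omega<\beta<\alpha<\gamma$.
\end{enumerate}
\end{theorem}

Every realizable list has $\lambda_1\ge|\lambda_5|$ and $t\ge0$. So the next theorem, together with Theorem~\ref{th:known}, solves SNIEP for $n=5$.

\begin{theorem}\label{th:main}
Let $\sigma=(\lambda_1,\dots,\lambda_5)$ be a decreasing list with $\lambda_1\ge|\lambda_5|$ and $0\le t<\lambda_3$. Then $\sigma$ is realizable if and only if at least one of the following holds:
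\begin{enumerate}
\item[(a)] $r(\sigma)\ge0$;
\item[(b)] $q(\sigma)\ge0$;
\item[(c)] there are $\rho\in[\lambda_2,\lambda_1]$ and $0\le\omega<\beta<\alpha<\gamma$ such that the elementary symmetric functions of $(\rho,\lambda_2,\lambda_3,\lambda_4,\lambda_5)$ are given by~\eqref{eq:f}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof, assuming Theorem~\ref{th:ext}]
The inequality $t<\lambda_3$ means $\lambda_1+\lambda_2+\lambda_4+\lambda_5<0$, so
\begin{equation}\label{eq:order}
\lambda_1\ge-\lambda_5\ge-\lambda_4>\lambda_2\ge\lambda_3>t\ge0.
\end{equation}
Put
\[
u_1=\tfrac12(\lambda_1^2+\lambda_3^2+\lambda_4^2-\lambda_2^2-\lambda_5^2-t^2),\qquad
u_2=\tfrac12(\lambda_1^2+\lambda_2^2+\lambda_4^2-\lambda_3^2-\lambda_5^2).
\]
Expansion gives the identities
\begin{align}
r&=u_1(\lambda_1+\lambda_3+\lambda_4-2t)-(t-\lambda_1)(t-\lambda_3)(t-\lambda_4),\label{eq:r}\\
q&=u_2(\tfrac t2-\lambda_3-\lambda_5)+\lambda_1\lambda_2\lambda_4.\label{eq:q}
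\end{align}

\emph{Sufficiency.} The sufficiency of (a) and (b) follows from Spector's results~\cite{S2}; we include short proofs. If (a) holds, take $S$ with
\begin{gather*}
d=t,\qquad g=0,\qquad u=u_1,\qquad h=r/u,\\
c=t+(t-\lambda_1)(t-\lambda_3)(t-\lambda_4)/u,\qquad b=\sqrt{hc-\lambda_2\lambda_5}.
\end{gather*}
By \eqref{eq:order}, $u>0$ and $S$ is nonnegative. By \eqref{eq:r}, $h+c=-\lambda_2-\lambda_5$, so $S_-$ has eigenvalues $\lambda_2,\lambda_5$. The values of $\tr S_+$, $\tr S_+^2$ and $\det(tI-S_+)=u(c-t)$ show that $S_+$ has eigenvalues $\lambda_1,\lambda_3,\lambda_4$.

If (b) holds, let $c_0=\frac t2-\lambda_3-\lambda_5>0$. By \eqref{eq:q} and continuity, there is $c\in(0,c_0]$ with $c(u_2-t(c_0-c))=-\lambda_1\lambda_2\lambda_4>0$. Take $S$ with this $c$ and with
\[
d=0,\quad g=\tfrac t2,\quad h=c_0-c,\quad u=u_2-th,\quad b=\sqrt{(\lambda_3-g+h)(\lambda_3+c)}.
\]
Then $S$ is nonnegative and $S_-$ has eigenvalues $\lambda_3,\lambda_5$. The values of $\tr S_+$, $\tr S_+^2$ and $\det S_+=-uc$ show that $S_+$ has eigenvalues $\lambda_1,\lambda_2,\lambda_4$.

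If (c) holds, then $\sigma$ is realized by $T+(\lambda_1-\rho)vv^{\mathsf T}$, where $v$ is the unit Perron vector of $T$ (cf.~\cite{F}).

\emph{Necessity.} Let $\sigma$ be realizable. By compactness there is a least $\rho\ge\lambda_2$ for which $\sigma'=(\rho,\lambda_2,\dots,\lambda_5)$ is realizable. Let $A$ realize $\sigma'$. Then $t'=\tr A\le t<\lambda_3$. Also $A$ is extremal, because the Perron eigenvalue of a positive matrix can be lowered slightly by subtracting a multiple of $vv^{\mathsf T}$.

If $t'=0$, then $r(\sigma')=e_3(\sigma')=\frac13\tr A^3\ge0$. Otherwise Theorem~\ref{th:ext} applies. Type (iii) gives (c). In types (i) and (ii), $P$ is permutation similar to a matrix $S$ with $h=0$, and $S_-$ has eigenvalues $\mu>0>\nu$. The Perron vector is even, so $\lambda_3\le\mu\le\lambda_2$ and $\nu\ge\lambda_5$.

In type (i) we have $g=0$, and \eqref{eq:coef} gives $e_3(\sigma')=-t'(2b^2+c^2)=-t'(\mu^2+\nu^2)$. Hence $r(\sigma')\ge0$. In type (ii) we have $d=0$ and $g=t'/2$, and \eqref{eq:coef} gives $e_3(\sigma')=-g(g^2-e_2(\sigma')+c^2)$. Since $0<c=g-\mu-\nu\le g-\lambda_3-\lambda_5$, we get $q(\sigma')\ge0$.

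It remains to see that (a) and (b) persist when the first eigenvalue $x$ increases from $\rho$ to $\lambda_1$. The function $r$ is affine in $x$, with slope
\[
\tfrac12\bigl((\lambda_2+\lambda_3+\lambda_4+\lambda_5)^2+\lambda_2^2-\lambda_3^2+\lambda_5^2-\lambda_4^2\bigr)\ge0.
\]
By \eqref{eq:q}, $4q/x=(x+k)(x^2+l)/x+4\lambda_2\lambda_4$, where $k=\lambda_2-\lambda_3+\lambda_4-\lambda_5\ge0$ and $l=\lambda_2^2-\lambda_3^2+\lambda_4^2-\lambda_5^2\le x^2$. Its derivative $2x+k(1-l/x^2)$ is positive.
\end{proof}

Condition (c) has in effect only the two unknowns $\rho$ and $\gamma$. Given these, the first equation in \eqref{eq:f} yields $\tau$. The next two form a linear system for $\alpha\beta$ and $E$, with determinant $6\gamma-2\tau>0$. Then $\omega$ is the smaller root of $(\alpha-\omega)(\beta-\omega)=\alpha\beta N/E$, and two equations remain.

Condition (c) cannot be omitted. Take $P$ with $\alpha=4$, $\beta=1$ and $(x_0,\dots,x_4)=(54,\frac{105}2,81,50,70)$. By \eqref{eq:coef}, $t=5$, $e_2=-303.5$, $e_3=-991.5$, and the characteristic polynomial is
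\[ (x-6)^2(x^3+7x^2-255.5\,x-2326.5). \]
The cubic factor is negative at $-12.7$, $0$ and $6$, and positive at $-12$. So $\lambda_2=\lambda_3=6>t$ and $-12.7<\lambda_5<-12$. It follows that $r<-5$ and $q<-5$.

We give two consequences in closed form. Both proofs use the list $\sigma'$ above, which either has sum zero or is the spectrum of a matrix $P$. We write $d_i$ for the diagonal entries of $P$ and read indices modulo $5$.

\begin{corollary}\label{cor:double}
A decreasing list $(\lambda_1,\mu,\mu,-\nu,-\nu)$ with $\lambda_1\ge\nu$ and $0\le t<\mu$ is realizable if and only if $\lambda_1^2\ge4\mu\nu$.
\end{corollary}

\begin{proof}
By \eqref{eq:q}, $4q=\lambda_1(\lambda_1^2-4\mu\nu)$, so the condition is sufficient. For necessity we show that $\rho^2\ge4\mu\nu$. If $t'=0$, this follows from $q(\sigma')=e_3(\sigma')\ge0$.

Otherwise $(P-\mu I)(P+\nu I)=vv^{\mathsf T}$ with $v>0$. Let $s_i=\nu-\mu+d_i+d_{i+1}$. The off-diagonal entries give $v_iv_{i+1}=s_i\sqrt{x_i}$ and $v_{i-1}v_{i+1}=\sqrt{x_{i-1}x_i}$. Hence $v_i^2=s_{i-1}s_i$ and $x_i=s_{i-1}s_{i+1}$. Since $s_0=s_1$ and $s_3=s_4$, the $(0,0)$ entry gives $\mu\nu=x_0+x_4-v_0^2=s_0s_4$. Finally $s_0+s_4=2(\nu-\mu)+t'=\rho$.
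\end{proof}

\begin{corollary}\label{cor:half}
A realizable list with $t<\lambda_3$ has $\lambda_3<\frac12\lambda_1$. Such lists exist with both $t/\lambda_1$ and $\lambda_3/\lambda_1$ arbitrarily close to $\frac12$.
\end{corollary}

The first statement is weaker than the inequality of~\cite{JKS}. We include it because it contains the theorem of Loewy and Spector, which is not used in our proofs.

\begin{proof}
Scale so that $\lambda_3=1$, and suppose that $\rho\le2$. If $t'=0$, let $m=\rho+\lambda_2+\lambda_3\ge2\rho$. Then $\rho^3+\lambda_2^3+\lambda_3^3\le\rho^2m\le m^3/4$, with at least one strict inequality, while $\lambda_4^3+\lambda_5^3\le-m^3/4$. This contradicts $\tr A^3\ge0$.

Otherwise put $y_i=x_i/((1-d_i)(1-d_{i+1}))$. By Lemma~\ref{lem:graph}, $y_i\ge1$. By interlacing and Lemma~\ref{lem:small}, each $4\times4$ principal submatrix $B$ of $P$ has $\det(I-B)\ge0$. This says that $(y_{i-1}-1)(y_{i+1}-1)\ge y_i\ge1$. Hence $y_{i-1}+y_{i+1}\ge4$ and $y_{i-1}y_{i+1}\ge4$. Also $y_2=\rho(P[2,3])^2<4$, so $(4-y_0)(4-y_2)\le4$ and $(4-y_4)(4-y_2)\le4$.

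Multiply the positive semidefinite matrix $2I-P$ on both sides by $\diag((1-d_i)^{-1/2})$, and take the Schur complement of the block on $\{0,2,3\}$. Its first diagonal entry is
\[
\frac\alpha{1-\alpha}+2-\frac{y_0}2-\frac{2y_1}{4-y_2}\le\frac\alpha{1-\alpha},
\]
and likewise the second is at most $\beta/(1-\beta)$. As $\alpha+\beta<1$, their product is less than $1$. But the off-diagonal entry has absolute value
\[
\frac{\sqrt{y_0y_4}}2+\frac{\sqrt{y_1y_2y_3}}{4-y_2}\ge\frac12+\frac23>1,
\]
a contradiction.

For the second statement, the list $(2,1-\varepsilon,1-\varepsilon,-1,-2+\varepsilon)$ has $t=\lambda_3$ and, by \eqref{eq:r}, $r=(3-\varepsilon)\varepsilon^2>0$. Lower its first entry slightly and apply Theorem~\ref{th:main}.
\end{proof}

We turn to the proof of Theorem~\ref{th:ext}. \emph{In the rest of this section and in the next two, $A$ is an extremal $5\times5$ matrix with $0<t<\lambda_3$.} By Lemma~\ref{lem:second}, $\mathcal Y(A)$ is not empty.

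\begin{lemma}\label{lem:conn}
The graph of every $Y\in\mathcal Y(A)$ is a path or a cycle through all five vertices.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:graph}, the degrees in the graph of $Y$ are at most $2$. So it suffices to show that the graph is connected. Suppose that it has components $V_1,\dots,V_k$, with $k\ge2$.

Let $v>0$ be the Perron vector of $A$. Since $\lambda_1$ is simple, $Yv=\kappa v$, and $\kappa>0$. The restrictions $v_j$ of $v$ to the sets $V_j$ are Perron vectors of the irreducible blocks of $Y$. They therefore span the $\kappa$-eigenspace $W$ of $Y$, and $W$ and $W^\perp$ are invariant under $A$. In particular, $v_j$ is a positive eigenvector of $A[V_j]$. In the orthonormal basis $v_j/\|v_j\|$, the restriction of $A$ to $W$ is a nonnegative $k\times k$ matrix $\widehat A$ with diagonal entries $\rho(A[V_j])$.

If $|V_j|=1$, then $Y[V_j]=(\kappa)$ and so $A[V_j]=0$. As $t>0$, this excludes $k=5$. If $|V_j|=2$, then $A[V_j]$ is diagonal. In both cases $\rho(A[V_j])\le\tr A[V_j]$. Thus $\widehat A$ has a diagonal entry that is at most $t$, and at most $k-1$ of its eigenvalues exceed $t$. If all $|V_j|\le2$, then $\tr\widehat A\le t$, and Lemma~\ref{lem:small} improves this bound to $k-2$.

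Next, $W^\perp=\bigoplus_jW_j$, where $W_j$ is the orthogonal complement of $v_j$ in $\mathbb R^{V_j}$. The compression of $A$ to $W_j$ has the eigenvalues of $A[V_j]$ other than the largest. By Lemma~\ref{lem:small}, none of these exceeds $t$ if $|V_j|\le3$, and at most one does if $|V_j|=4$. The minimax principle now gives the following upper bounds for the number of eigenvalues of $A$ that exceed $t$.
\[
\begin{array}{c|ccccc}
\text{sizes of the }V_j&4,1&3,2&2,2,1&3,1,1&2,1,1,1\\ \hline
\text{on }W&1&1&1&2&2\\
\text{on }W^\perp&1&1&1&0&0
\end{array}
\]
In every case $\lambda_3\le t$, a contradiction.
\end{proof}

The path leads to pattern $H$ of \cite{LM,LS}, and the cycle to pattern $C$.

\section{Pattern $H$}\label{sec:H}

\begin{lemma}\label{lem:H}
The graph of $Y\in\mathcal Y(A)$ is not a path.
\end{lemma}

\begin{proof}
Suppose that it is the path $2,3,4,1,5$. Then
\[
A=\begin{pmatrix}
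a_{11}&a_{12}&a_{13}&0&0\\
a_{12}&a_{22}&0&a_{24}&a_{25}\\
a_{13}&0&a_{33}&0&a_{35}\\
0&a_{24}&0&a_{44}&a_{45}\\
0&a_{25}&a_{35}&a_{45}&a_{55}
\end{pmatrix},
\]
and $a_{12},a_{13},a_{24},a_{35},a_{45}>0$ by Lemma~\ref{lem:graph}. The permutation $(1\,3)(2\,5)$ preserves the situation, so each relation below has a mirror image. The symmetry of $AY$ gives
\begin{align}
a_{24}y_{34}&=(a_{33}-a_{22})y_{23},\label{eq:h1}\\
a_{12}y_{14}&=a_{24}(y_{22}-y_{44}),\label{eq:h2}\\
a_{12}y_{23}+a_{13}y_{33}&=a_{35}y_{15}+a_{13}y_{11},\label{eq:h3}\\
a_{24}y_{23}&=a_{13}y_{14}+(a_{33}-a_{44})y_{34},\label{eq:h4}\\
a_{13}y_{23}+a_{12}y_{22}&=a_{25}y_{15}+a_{24}y_{14}+a_{12}y_{11}.\label{eq:h5}
\end{align}
By \eqref{eq:h1}, \eqref{eq:h2} and their mirror images, $a_{11}$, $a_{33}$, $y_{22}$ and $y_{55}$ are positive. Hence $y_{11}=y_{33}=a_{22}=a_{55}=0$. Put $\alpha=a_{11}$, $\beta=a_{33}$ and $\theta=y_{14}/y_{34}$.

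The mirror images of \eqref{eq:h1} and \eqref{eq:h4} give $a_{45}^2=\alpha(a_{13}/\theta+\alpha-a_{44})$. On the other hand, $a_{45}^2>t(t-a_{44})\ge(\alpha+\beta)^2$ by Lemma~\ref{lem:graph}. Therefore $a_{13}>\beta\theta$, and by \eqref{eq:h1},
\[ a_{24}y_{14}=\beta\theta y_{23}<a_{13}y_{23}. \]
Now \eqref{eq:h5} yields $a_{12}y_{22}<a_{25}y_{15}$, so $a_{12}^2y_{14}<a_{24}a_{25}y_{15}$ by \eqref{eq:h2}. Using \eqref{eq:h3} and then \eqref{eq:h4}, we obtain
\[ a_{12}a_{35}<a_{25}a_{24}y_{23}/y_{14}\le a_{25}(a_{13}+\beta/\theta). \]
The mirror image of this is $a_{12}a_{35}<a_{25}(a_{13}+\alpha\theta)$. One of $\beta/\theta$ and $\alpha\theta$ is at most $\sqrt{\alpha\beta}$, so
\begin{equation}\label{eq:h6}
a_{12}a_{35}<a_{25}\bigl(a_{13}+\sqrt{\alpha\beta}\bigr).
\end{equation}

Let $F$ be the bilinear form of $tI-A$, let $m=a_{24}a_{45}$, and consider the independent vectors
\[
f_0=(0,0,0,1,0),\quad f_1=(0,a_{45},0,0,-a_{24}),\quad f_2=(a_{24}a_{35},0,-a_{45}a_{12},0,0).
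\]
We have $F(f_0,f_0)\ge0$ and $F(f_0,f_1)=F(f_0,f_2)=0$. Since $t-\alpha\ge\beta$ and $t-\beta\ge\alpha$, we also have
\begin{gather*}
F(f_1,f_1)\ge2ma_{25},\qquad F(f_1,f_2)=-2ma_{12}a_{35},\\
F(f_2,f_2)\ge2ma_{12}a_{35}\bigl(a_{13}+\sqrt{\alpha\beta}\bigr).
\end{gather*}
By \eqref{eq:h6}, $F$ is positive semidefinite on the span of the three vectors. Hence $\lambda_3\le t$, a contradiction.
\end{proof}

\section{Pattern $C$}\label{sec:C}

By Lemmas \ref{lem:graph}, \ref{lem:conn} and~\ref{lem:H}, the graph of $A$ is a $5$-cycle, and the graph of every $Y\in\mathcal Y(A)$ is the complementary $5$-cycle. Index the vertices modulo $5$ along the cycle of $A$, and write
\[
d_i=a_{ii},\qquad a_i=a_{i,i+1}>0,\qquad w_i=y_{ii},\qquad z_i=y_{i-1,i+1}>0.
\]
Then $d_iw_i=0$, and $AY=YA$ reads
\begin{align}
a_i(w_{i+1}-w_i)&=a_{i+1}z_{i+1}-a_{i-1}z_i,\label{eq:c1}\\
z_i(d_{i+1}-d_{i-1})&=a_{i-2}z_{i+2}-a_{i+1}z_{i-2}.\label{eq:c2}
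\end{align}
Among the nonnegative matrices orthogonally similar to the given one, \emph{we choose $A$ with the largest number of zeros on the diagonal}. The next two lemmas remain valid after any rotation or reflection of the indices.

\begin{lemma}\label{lem:flat}
If $d_2,d_3>0$, then $d_1\ne d_4$.
\end{lemma}

\begin{proof}
Suppose that $d_1=d_4$. As $w_2=w_3=0$, \eqref{eq:c1} with $i=2$ and \eqref{eq:c2} with $i=0$ give $a_3z_3=a_1z_2$ and $a_3z_2=a_1z_3$. So $a_1=a_3$. With the indices in the order $0;1,4;2,3$,
\[
A=\begin{pmatrix}d_0&f^{\mathsf T}&0\\ f&d_1I_2&a_1I_2\\0&a_1I_2&B\end{pmatrix},
\]
where $f$ and $B$ are positive. By Lemma~\ref{lem:graph}, $\rho(B)>\tr B$, so $B$ has a negative eigenvalue.

Conjugation by $1\oplus U\oplus U$, where $U$ is a plane rotation, replaces $f$ by $Uf$ and $B$ by $UBU^{\mathsf T}$, and changes nothing else. Increase the angle from $0$ until an entry of $Uf$ or $UBU^{\mathsf T}$ first vanishes. This happens because $B$ has a negative eigenvalue. The resulting matrix is nonnegative, so by Lemma~\ref{lem:graph} the vanishing entry is on the diagonal. This contradicts the choice of $A$.
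\end{proof}

\begin{lemma}\label{lem:three}
If $d_4,d_0,d_1>0$, then $d_4\le d_2$ or $d_1\le d_3$.
\end{lemma}

\begin{proof}
Suppose that $D=d_4-d_2$ and $D'=d_1-d_3$ are positive. Put
\[
b=a_1,\quad b'=a_3,\quad c=a_2,\quad x=a_4/b,\quad y=a_0/b',\quad p=xD',\quad p'=yD.
\]
Let $K$ be the skew-symmetric matrix whose nonzero entries, up to transposition, are
\begin{align*}
k_{01}&=-bp,&k_{02}&=Dp,&k_{24}&=xbp,\\
k_{04}&=-b'p',&k_{03}&=D'p',&k_{31}&=yb'p'.
\end{align*}
Note that $K$ depends only on $A$.

Take any $Y\in\mathcal Y(A)$, scaled so that $z_0=1$. Since $w_4=w_0=w_1=0$, \eqref{eq:c1} gives $z_1=x$ and $z_4=y$. With $u=bz_3>0$ and $u'=b'z_2>0$, the five equations \eqref{eq:c2} become
\begin{equation}\label{eq:rel}
\begin{gathered}
d_4-u=d_1-u',\qquad u+d_0-d_2=cy/x,\qquad u'+d_0-d_3=cx/y,\\
uD=b^2(1-x^2),\qquad u'D'=b'^2(1-y^2).
\end{gathered}
\end{equation}
The entries of $[K,A]$ in positions $22$, $33$, $13$, $14$ and $24$ vanish identically. The entry in position $02$ is
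\[
Dp(d_2-d_0)-b^2(1-x^2)p+cD'p'=\frac cx(xD'p'-yDp)=0,
\]
and by symmetry the entry in position $03$ is zero too. So $[K,A]$ vanishes wherever $A$ does. In the remaining positions we find, using the last line of \eqref{eq:rel},
\[
\begin{array}{c|c|c}
&[K,A]&[K,Y]\\ \hline
00&-2bb'(yp+xp')&2(xDp+yD'p')\\
12&-yb'(cp'+Dp)&2xbp\\
43&-xb(cp+D'p')&2yb'p'\\
23&bb'(xp+yp')&-(yDp+xD'p')\\ \hline
11&2ybb'p&-2yu'p'\\
01&bp(d_0-d_1+D)&-2y^2b'p'\\ \hline
44&2xbb'p'&-2xup\\
04&b'p'(d_0-d_4+D')&-2x^2bp
\end{array}
\]
In each of the first four rows the two entries have opposite signs. By \eqref{eq:rel}, the positions $11$, $01$ and $10$ together contribute
\[
-4y^2bb'pp'(u'+d_0-d_1+D)=-4y^2bb'pp'\cdot cy/x<0
\]
to $\langle[K,Y],[K,A]\rangle$. By symmetry, the contribution of $44$, $04$ and $40$ is also negative. Thus $\langle[K,Y],[K,A]\rangle<0$ for every $Y\in\mathcal Y(A)$, contrary to Lemma~\ref{lem:second}.
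\end{proof}

\begin{lemma}\label{lem:loops}
No two consecutive $d_i$ are positive.
\end{lemma}

\begin{proof}
Consider a maximal run of consecutive positive $d_i$. Length $2$ is excluded by Lemma~\ref{lem:flat}, and length $3$ by Lemma~\ref{lem:three}. If the length is $4$ or $5$, we may assume that $d_3$ is the smallest diagonal entry and, after a reflection, that $d_4\ge d_2$. All $d_i$ with $i\ne3$ are positive. Lemma~\ref{lem:flat}, applied to the pairs $0,1$ and $4,0$, gives $d_4\ne d_2$ and $d_1\ne d_3$. So $d_4>d_2$ and $d_1>d_3$, contrary to Lemma~\ref{lem:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
By Lemma~\ref{lem:loops} we may assume that $A=P$, with $x_i=a_i^2$, $d_1=\alpha>0$ and $d_4=\beta\le\alpha$. Take $Y\in\mathcal Y(A)$. Let $\Pi=a_0a_1a_2a_3a_4$ and $\zeta_i=z_i/(a_{i-1}a_i)>0$, and scale $Y$ so that $\zeta_0=1$. Equations \eqref{eq:c1} and \eqref{eq:c2} become
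\begin{align}
w_{i+1}-w_i&=x_{i+1}\zeta_{i+1}-x_{i-1}\zeta_i,\label{eq:z1}\\
\Pi(\zeta_{i+2}-\zeta_{i-2})&=x_{i-1}x_i\zeta_i(d_{i+1}-d_{i-1}).\label{eq:z2}
\end{align}
By \eqref{eq:z2}, $\zeta_1=\zeta_2=:\xi$, $\zeta_3=\zeta_4=:\eta$, and
\begin{equation}\label{eq:z3}
\Pi(1-\eta)=\alpha\xi x_1x_2,\quad \Pi(1-\xi)=\beta\eta x_2x_3,\quad \Pi(\xi-\eta)=(\alpha-\beta)x_0x_4.
\end{equation}
Summing \eqref{eq:z1} over $i$ gives
\begin{equation}\label{eq:z4}
x_2(\xi-\eta)=x_4(1-\eta)-x_0(1-\xi).
\end{equation}

If $\beta=0$, then $\xi=1>\eta$. So $x_2=x_4$ by \eqref{eq:z4}, and then $x_0=x_1$ by \eqref{eq:z3}. This is type (i).

Let $\beta>0$. Then $w_1=w_4=0$, and \eqref{eq:z1} with $i=0,4$ gives $w_0=x_4-\xi x_1=x_0-\eta x_3$. Hence we may define
\[ R=x_0+\xi x_1=x_4+\eta x_3, \]
and $w_0=x_0+x_4-R$. Substituting \eqref{eq:z3} in \eqref{eq:z4} gives $\alpha x_4(2x_0-R)=\beta x_0(2x_4-R)$, so we may also define
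\[ \omega=\alpha(2-R/x_0)=\beta(2-R/x_4). \]
Since $w_0\ge0$ and $R>x_4$, we have $0\le\omega<\beta$. If $\alpha=\beta$, then $x_0=x_4$ and $\xi=\eta$, so $x_1=x_3$. This is type (ii).

Finally let $\alpha>\beta>0$, and put $s=1-\omega/\alpha$ and $s'=1-\omega/\beta$. Then
\[ x_0=\frac R{1+s},\qquad x_4=\frac R{1+s'},\qquad \xi x_1=sx_0,\qquad \eta x_3=s'x_4. \]
By \eqref{eq:z3}, $(\alpha-\beta)x_0x_4=x_2(\alpha sx_0-\beta s'x_4)$. As $\alpha s-\beta s'=\alpha-\beta$, this reduces to $R=x_2(1+ss')$.

Let $m=x_1x_2x_3/\Pi$. The last equation in \eqref{eq:z3} gives $m(\xi-\eta)=\alpha-\beta$. So there is $\gamma>\alpha$ with $\gamma-\alpha=m\eta$ and $\gamma-\beta=m\xi$. Then
\[
N=(\gamma-\alpha)(\gamma-\beta)=m^2\xi\eta=m^2\,\frac{ss'x_0x_4}{x_1x_3}=ss'x_2,
\]
whence $x_2=E$ and $R=E+N$. The first two equations in \eqref{eq:z3} now say that $(1-\eta)x_3=\alpha(\gamma-\beta)$ and $(1-\xi)x_1=\beta(\gamma-\alpha)$. We have obtained all of \eqref{eq:T}, and so $A$ is of type (iii).
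\end{proof}

\appendix
\section{The characteristic polynomial of $T$}

We derive \eqref{eq:f} from \eqref{eq:coef}. By \eqref{eq:T},
\[ x_0+x_1=E+\gamma(\gamma-\alpha),\qquad x_3+x_4=E+\gamma(\gamma-\beta), \]
which gives $e_2$ and $e_3$. With $s=1-\omega/\alpha$ and $s'=1-\omega/\beta$ we have
\[
N=ss'E,\qquad x_0=G(1+s'),\qquad x_4=G(1+s),\qquad x_0x_4=GR.
\]
Also $(R-x_0)(R-x_4)=ss'x_0x_4$. Hence $E(x_0+x_4)-x_0x_4=ER-2GN$, which gives $e_4$.

Since $x_1=sx_0+\beta(\gamma-\alpha)$,
\[
\frac{s'x_1x_4E}{\gamma-\alpha}=(\gamma-\beta)GR+\beta s'(1+s)GE=G(\gamma R-\omega E).
\]
By symmetry, $sx_0x_3E/(\gamma-\beta)$ has the same positive value. The product of these two quantities is $x_0x_1x_2x_3x_4$, so $\sqrt{x_0x_1x_2x_3x_4}=G(\gamma R-\omega E)$. Together with $\alpha x_4+\beta x_0=2G(\tau-\omega)$, this gives $e_5$.

\end{document}
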